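# Theory of Exciton Lines in the Magnetically Induced Wigner Crystal with Exchange and Lattice Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the optical spectrum of an exciton in a spin-polarized Wigner crystal from the Coulomb Hamiltonian of the lowest Landau level, retaining electron exchange and lattice motion in full. The electron state is assumed only to be stationary and locally crystalline. For low filling fraction $\nu$ and any bounded separation $d$ of the electron and hole planes, we prove that the spectrum is that of a triangular lattice of point scatterers, with an error that vanishes as a power of $\nu$. All line energies and luminescence strengths follow from one coupling constant $g$. The first satellite has strength $9g^2/2\pi^2$ to leading order, where $1/g\simeq(l/d)^2+\ln(1/\nu)$ if $d$ is small compared to the magnetic length $l$. Exchange thus cancels the previously predicted strength of order $d^2$. When $d^5/l^4$ is comparable to the lattice constant, we prove convergence to a one-parameter dipolar lattice model, which describes the crossover to the interstitial exciton.

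## I. Introduction

Excitons are a useful probe of electron crystals. In GaAs heterojunctions at high magnetic field, new photoluminescence lines accompany the insulating phase at low filling [1]. In transition-metal dichalcogenides, a weak "umklapp" line above the exciton resonance is used to identify charge order [2,3], and further resonances have been found recently [4].

The theory of such lines at high field was given by Cooper [5], for an exciton whose hole lies a distance $d$ from the electron plane. For $d\ll l$, perturbation theory gave a satellite of relative strength $(36/\pi^3)(d/l)^2$. For large $d$, a harmonic approximation gave a ladder of interstitial states. The lattice was held fixed, and exchange between its electrons and the electron of the exciton was neglected. Earlier work used time-dependent Hartree–Fock theory [6].

Recent theories for the dichalcogenides allow the lattice to move. Adlong *et al.* [7] couple a point exciton by a contact force to distinguishable electrons in harmonic wells, of which at most one is excited. Nyhegn *et al.* [8] treat phonons in a self-consistent Born approximation, with the exciton in a separate layer. These models start from an effective exciton–electron interaction and do not describe the lowest Landau level. We know of no derivation of the umklapp spectrum from the electron–hole Hamiltonian with a bound on the error.

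Here we give such a derivation for the high-field problem. We neither freeze the lattice, nor neglect exchange, nor expand in $d$. The main result is the response function (28), whose lines are given by Eq. (29). It shows that exchange matters even as $\nu\to0$: the coupling starts at order $d^2$, so the satellite strength starts at order $d^4$. At fixed $d>0$ and very low filling, the strength approaches $9/(2\pi^2\ln^2\nu)$, independently of $d$. Like the earlier theories, we assume that the electrons crystallize. The precise assumption is Eq. (5).

Several ingredients are known. The decoupling of the zero-momentum exciton at $d=0$ is the "hidden symmetry" [9]. The cancellation of direct and exchange energies at order $d$ is familiar from quantum Hall bilayers [10]. The two-electron, one-hole problem has been studied in connection with charged excitons [11], and lattices of point interactions are a classical solvable model [12]. Our contribution is to construct the exciton–electron scattering length and to reduce the many-body spectrum to that model.

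Section II sets up an exact equation of motion and the estimates used to control it. Section III treats bounded $d/l$, and Sec. IV treats strong coupling. We comment on experiments in Sec. V and summarize in Sec. VI.

## II. The Exciton and the Electron System in Strong Magnetic Field

### A. Model

We set $\hbar=l=e^2/4\pi\epsilon\epsilon_0l=1$. All electrons, including the photo-excited one, have the same spin. In terms of the guiding centres $R_i$ and $R_h$,

$$
H=\sum_{i<j}V_0(R_i-R_j)-\sum_iV_d(R_i-R_h),\qquad
V_s(x)=\int\frac{d^2k}{2\pi k}\,e^{-k^2/2-ks+ik\cdot x}. \tag{1}
$$

Functions of guiding centres are Weyl ordered, that is, defined by their Fourier integrals. A free exciton has energy $-B_d+\varepsilon(P)$, where $\varepsilon(P)=B_d-V_d(P)=P^2/2M+O(P^4)$ and [5]

$$
B_d=\sqrt{\pi/2}\,e^{d^2/2}\operatorname{erfc}(d/\sqrt2),\qquad
1/M=\tfrac12[(1+d^2)B_d-d]. \tag{2}
$$

Since $\partial_s^2V_s=-\Delta V_s$, Taylor's formula gives

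$$
w\equiv V_0-V_d=d\,e^{-x^2/2}+d^2\tilde w,\qquad
\tilde w=\int_0^1(1-t)\,\Delta V_{td}\,dt. \tag{3}
$$

We place $N$ electrons on a torus of area $A$ and fixed shape, and let $A\to\infty$ at fixed $\nu$ before any other limit. On the torus $V_s$ becomes a Fourier series, whose $k=0$ term we take to be the finite part $-2\pi s/A$. Omitting that term would lower all lines by $\nu d$. Other functions of position are summed over periodic images.

Let $\Lambda$ be the triangular lattice of constant $a$, with $\nu=4\pi/\sqrt3a^2$. Its shortest nonzero reciprocal vectors have length $K_1=4\pi/\sqrt3a$, which sets the energy scale $E_*=K_1^2/2M$.

Let $\Psi$ be an $N$-electron eigenstate with energy $E_\Psi$. Light acts through $X^\dagger=(2\pi/A)^{1/2}\int\psi_e^\dagger\psi_h^\dagger\,d^2r$. We study

$$
\mathcal G(z)=\langle X^\dagger\Psi|(\mathcal H-z)^{-1}|X^\dagger\Psi\rangle=\int\frac{d\mu(t)}{t-z},\qquad
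\mathcal H=\frac{H-E_\Psi+B_d}{E_*}. \tag{4}
$$

The measure $\mu$ is the absorption spectrum. The weight it gives to a line is the luminescence strength of Ref. [5]. Mixtures of eigenstates are included by averaging over $\Psi$ throughout.

To define crystallinity, consider an electron configuration and the disc of radius $10a$ about a point. Let $\eta\le1/100$ be the smallest number such that, in this disc, the electrons form a translate of $\Lambda$ with each site displaced by at most $\eta a$. If there is no such number, set $\eta=1$. We assume that, for some $0<\kappa<1$,

$$
\langle\eta^k\rangle\le C_k\,a^{-\kappa k},\qquad k=1,2,\dots, \tag{5}
$$

where the average is over $|\Psi|^2$ and a uniformly distributed centre. This allows long-wavelength fluctuations and rare defects, and needs no long-range positional order. In the harmonic ground state, relative displacements are Gaussian and of order $l$, which corresponds to any $\kappa<1$.

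### B. Equation of motion for a dressed exciton

Label the photo-excited electron $0$, and let $b=|P=0\rangle\otimes\Psi$. Then $X^\dagger\Psi=\mathcal Ab$, where

$$
\mathcal A\Xi=\int\psi_e^\dagger(r_0)\,\Xi(r_0,r_h)\,d^2r_0
$$

antisymmetrizes electron $0$ with the others and commutes with $H$.

The two components of $\xi_i=R_i-R_h$ commute with each other, and $\xi_0b=0$. With a suitable orientation and $k^\perp=(k_y,-k_x)$,

$$
e^{ik\cdot\xi_j}f(\xi_i)=f(\xi_i+k^\perp)\,e^{ik\cdot\xi_j}\qquad(i\ne j).
$$

Products are therefore expressed through

$$
(F\star_tf)(y,x)=\int\frac{d^2k}{(2\pi)^2}\hat F(k)\,e^{ik\cdot y}f(x+tk^\perp). \tag{6}
$$

We dress the exciton with a function $f$, forming $\Phi_f=\mathcal A\sum_{i=1}^Nf(\xi_i)b$. The dressing is attached to the electrons and not to fixed sites, so it moves with them. It obeys

$$
(H-E_\Psi+B_d)\Phi_f=\mathcal A\Big[\sum_i(hf)(\xi_i)+\sum_{i\ne j}T(\xi_j,\xi_i)\Big]b, \tag{7}
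$$

where, with $p=-i\nabla$,

$$
h=\varepsilon(p)+U,\qquad (Uf)(x)=(V_0\star_{-1}f)(x,x)-V_d(x)f(x), \tag{8}
$$

$$
T(y,x)=(w\star_{1/2}f)(y,x)+\Gamma(y-x,x)-\Gamma(y,x),\qquad
\Gamma=V_0\star_{1/2}f-V_0\star_{-1/2}f. \tag{9}
$$

To verify this, fix $i$. The interactions among $0$, $i$ and the hole give $h$. The Hamiltonian of electrons $1,\dots,N$, less $E_\Psi$, annihilates $b$ and leaves the commutators $[V_0(\xi_j-\xi_i),f(\xi_i)]$. Finally, $V_0(R_j-R_0)$ commutes with $f(\xi_i)$ and acts on $b$ as $V_0(\xi_j)$. The interaction of electron $j$ with the exciton thus gives

$$
f(\xi_i)V_0(\xi_j)-V_d(\xi_j)f(\xi_i)=w(\xi_j)f(\xi_i)-[V_0(\xi_j),f(\xi_i)].
$$

These terms add up to (9).

On the torus, the integrals in $h$ become Riemann sums. For a Schwartz function $f$ the resulting change in $hf$ tends to zero in Schwartz space. By the estimates below, it drops out as $A\to\infty$.

### C. Estimates independent of the system size

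Write $\langle x\rangle=(1+x^2)^{1/2}$. A *weight* is a positive function satisfying $m(x+y)\le C\langle y\rangle^sm(x)$ for some $s$. We write $f\in S(m)$ if $f$ and each of its derivatives are bounded by constants times $m$. Constants never depend on $a$ or $A$. For example, $\partial^jV_s\in S(\langle x\rangle^{-1-j})$ uniformly in $s$.

We use three standard facts from the Weyl calculus [13].

1. If $F\in S(m)$ and $f\in S(m')$, then $F\star_tf\in S(m(y)m'(x))$, uniformly for $|t|\le1$. Each derivative in $t$ puts one gradient on $F$ and one on $f$.
2. An operator with Weyl symbol in $S(1)$ preserves each $S(m)$. If it has a bounded inverse on $L^2$, that inverse also has its symbol in $S(1)$.
3. An operator with symbol in $S(m)$ has coherent-state matrix elements bounded by $C_n\,m(Z)\langle Z-Z'\rangle^{-n}$, for every $n$.

Consider $O=c+\sum_i\sigma_1(\xi_i)+\sum_{i\ne j}\sigma_2(\xi_j,\xi_i)$. Let $O_{\rm cl}$ be the same expression with the true separations $x_i=r_i-r_h$ in place of $\xi_i$. For two weights, put

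$$
\mathcal M=\sum_im_1(x_i)+\sum_{i\ne j}m_2(x_j,x_i).
$$

Let $[\![\,\cdot\,]\!]$ denote the root-mean-square over $|\Psi|^2$ and uniform $r_h$. If $c=0$ and $\sigma_k\in S(m_k)$, we claim that

$$
\|\mathcal AOb\|\le C[\![\mathcal M]\!],\qquad
|\langle\mathcal Ab|\mathcal AOb\rangle-\langle b|Ob\rangle|\le C\sqrt\nu\,[\![\mathcal M]\!]. \tag{10}
$$

If instead $\nabla\sigma_k\in S(m_k)$, then for any $c$,

$$
\|\mathcal AOb\|\le C[\![O_{\rm cl}]\!]+C[\![\mathcal M]\!]. \tag{11}
$$

The value of a lowest-Landau-level wavefunction is its overlap with a coherent state. By fact 3, a pair term of $Ob$ is therefore bounded pointwise by

$$
\frac{C\,m_2(x_j,x_i)}{A^{1/2}\langle r_0-r_h\rangle^{3}}\iint\frac{|\Psi(\dots r_i+y\dots r_j+y'\dots)|}{\langle y\rangle^n\langle y'\rangle^n}\,d^2y\,d^2y',
$$

and similarly for a one-body term. Sum these bounds and apply the Cauchy–Schwarz inequality with weights $m_k\langle y\rangle^{-n}\langle y'\rangle^{-n}$. Then shift $r_i$ and $r_j$ back. This changes $m_k$ and $\mathcal M$ by at most a fixed power of $\langle y\rangle\langle y'\rangle$, independently of $N$. For large $n$, the norm in the $N$ electron variables thus obeys

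$$
\|(Ob)(r_0,r_h)\|\le CA^{-1/2}\langle r_0-r_h\rangle^{-3}\,\|\mathcal M\Psi\|. \tag{12}
$$

The field $\psi_e(r)$ is a bounded operator in the lowest Landau level. Integrating (12) over $r_0$, and its square over $r_h$, gives the first bound in (10). By anticommutation, the difference in the second bound is

$$
-(2\pi/A)^{1/2}\iint\langle\psi_e(r_0)\Psi|\psi_e(r_h)(Ob)(r_0,r_h)\rangle\,d^2r_0\,d^2r_h.
$$

That bound follows from (12) and $\int\|\psi_e(r)\Psi\|^2d^2r=N$. For (11), subtract from each $\sigma_k$ its value at the point where the wavefunction is evaluated. The subtracted terms give $O_{\rm cl}b$, and the remainder obeys (12).

We also need to estimate these averages. Because $\psi_e$ is bounded, all moments of the number of electrons in a unit square are bounded. Every $L^k$ norm of $\mathcal M$ is therefore at most $C_k(\int m_1+\iint m_2)$. We call this the *Pauli bound*.

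By (5), the event $\eta=1$ has probability smaller than any power of $1/a$. Hölder's inequality and the Pauli bound then allow us to discard it. They also show that the number of electrons in a square of side $a$, at any fixed displacement from $r_h$, has bounded moments.

The weights we shall need are

$$
m_1=\frac{\langle x\rangle^{-\kappa}}{(a+|x|)^2},\qquad
m_2=\vartheta(x)\big[\langle y\rangle^{-3}+\langle y-x\rangle^{-3}\big], \tag{13}
$$

where $\vartheta=[1+\max(0,|x|-3a/4)]^{-7}$. They satisfy

$$
[\![\textstyle\sum\vartheta]\!]\le C,\qquad
[\![\sum m_1]\!]\le Ca^{-2-\kappa},\qquad
[\![\sum m_2]\!]\le Ca^{-3}. \tag{14}
$$

The first bound follows by summing over squares of side $a$, as does the part of the second with $|x_i|>a/4$. At most one electron has $|x_i|\le a/4$. Its mean-square contribution is at most $Ca^{-6}\int_{|x|<a}\langle x\rangle^{-2\kappa}d^2x$, which is $O(a^{-4-2\kappa})$.

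In the third bound, terms with $|x_i|>0.8a$ are controlled by the Pauli bound. For $|x_i|\le0.8a$, every other electron has $|x_j|$ and $|x_j-x_i|$ larger than $a/10$. Then $m_2\le C(a+|x_j|)^{-3}$, and we again sum over squares.

## III. Exciton States at Bounded Separation: The Point-Scatterer Limit

Throughout this section $0<d\le d_0$, with $d_0$ arbitrary. All constants are uniform in this range.

### A. The scattering length

We first solve the three-body problem (8) at zero energy. Expand a radial function as

$$
f=\sum_mf_m\phi_m,\qquad \phi_m=2(-1)^me^{-x^2/2}\mathcal L_m(x^2),
$$

where $\mathcal L_m$ is a Laguerre polynomial. We have $f(\xi_1)b=f(R_1-R_0)b$, and $\phi_m(R_1-R_0)$ projects onto relative angular momentum $m$. The $f_m$ are thus Haldane pseudopotentials [14].

Exchange acts as $\mathcal P\phi_m=(-1)^m\phi_m$. This is the unitary Fourier transform, and it commutes with $h$. Components with even $m$ are annihilated by $\mathcal A$, so the physical inner product of real functions is

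$$
(f,f')=\int f\,(1-\mathcal P)f'\,d^2x=8\pi\sum_{m\ \rm odd}f_mf'_m.
$$

The term of order $d$ in (3) is proportional to $\phi_0$, and so has no effect. The first-order coupling is

$$
W_d\equiv\frac{(1,w)}{2\pi}=d-B_0+B_d=\sqrt{\pi/8}\;d^2+O(d^3), \tag{15}
$$

whereas without exchange it would be $d$.

This cancellation does not require a crystal. We have $(H-E_\Psi+B_d)X^\dagger\Psi=d^2\mathcal A\sum_i\tilde w(\xi_i)b$, whose norm is at most $Cd^2$ by (10) and the Pauli bound. In any spin-polarized stationary state, the spectral weight farther than $E$ from the free exciton line is therefore at most $Cd^4/E^2$.

*Positivity.* For odd $m$,

$$
(hf)_m=\sum_{n\ \rm odd}J_{mn}(f_m-f_n)+w_mf_m,\qquad
J_{mn}=2\int_0^\infty e^{-t}\mathcal L_m(t)\mathcal L_n(t)V_d(\sqrt t)\,dt. \tag{16}
$$

The off-diagonal elements come from $V_d(x)$ and $V_d(p)$. The diagonal is fixed by $h1=w$, since the constant function has $f_m=1$.

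Now $V_d$ is a positive mixture of Gaussians $e^{-sx^2}$ with $0<s<1/2$. The generating function

$$
\sum_{m,n}X^mY^n\int_0^\infty e^{-(1+s)t}\mathcal L_m\mathcal L_n\,dt=\frac1{1+s-s(X+Y)-(1-s)XY}
$$

has positive coefficients, as is known from birth-and-death processes [15]. Hence $J_{mn}>0$.

The coefficient $w_m$ is the average of $r^{-1}-(r^2+d^2)^{-1/2}$ with weight $r^{2m}e^{-r^2/4}d^2r$. This function lies between $d^2/[2(r^2+d^2)^{3/2}]$ and $d^2/(2r^3)$. For $m\ge1$, $w_m$ therefore lies between two positive multiples of $d^2m^{-3/2}$. The quadratic form of $h$,

$$
\mathcal Q[f]=4\pi\sum_{m,n\ \rm odd}J_{mn}(f_m-f_n)^2+8\pi\sum_{m\ \rm odd}w_mf_m^2, \tag{17}
$$

is positive definite.

We use the norm $\|f\|_*^2=\sum_{m\ \rm odd}m^{-3/2}f_m^2$. The $\phi_m$ are eigenfunctions of $x^2+p^2$ with eigenvalues $4m+2$. Consequently $\|f\|_*\le C\|\langle x\rangle^{-3/2}f\|_2$, and the dual norm is at most $C\|\langle x\rangle^{3/2}f\|_2+C\|\langle p\rangle^{3/2}f\|_2$. These bounds justify the limits of inner products taken below.

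*Behaviour at large distance.* Suppose $F$ is radial, with $\mathcal PF=-F$ and $\|F\|_*<\infty$. Suppose also that $hF=(1-\mathcal P)\rho$ for a radial $\rho\in S(\langle x\rangle^{-3})$.

Choose a smooth radial $Q$ of compact support such that $V_d-Q\le B_d/4$. The electron–electron term in (8) is a positive operator, so $h'=h+Q(x)+Q(p)\ge B_d/2$. Define $u=h'^{-1}[Q(p)F+\rho]$. Since $h'$ commutes with $\mathcal P$,

$$
(1-\mathcal P)u=F,\qquad hu=\rho-(1+\mathcal P)(Qu). \tag{18}
$$

By fact 2, $u\in S(\langle x\rangle^n)$ for some $n>0$. The last term of (18) is thus a Schwartz function that is even under exchange.

Expand $V_0\star_tu$ to second order in $t$. The first-order term is proportional to $\nabla V_0\times\nabla u$, which vanishes for radial $u$. It follows that $Uu\in S(\langle x\rangle^{n-3})$, and hence $\varepsilon(p)u\in S(\langle x\rangle^{n-3})$. The function $p^2/\varepsilon(p)$ is $1+p^2$ times a symbol in $S(1)$, so $\Delta u\in S(\langle x\rangle^{n-3})$ as well.

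Integrating the radial Laplacian lowers $n$ by one as long as $n>1$. We repeat this until $n=1-\kappa'$, with any $0<\kappa'<1$. One further integration gives

$$
u=\alpha+\beta\ln\langle x\rangle+u_1,\qquad
\partial^ju_1\in S(\langle x\rangle^{-j-\kappa'}),\quad j=0,1,2. \tag{19}
$$

All bounds are linear in $\|F\|_*$ and in the bounds on $\rho$. We take $\kappa'>\max(\kappa,1/2)$. The constants $\alpha$ and $\beta$ are determined by $F$, because $\mathcal Pu$ decays rapidly after convolution with a Gaussian.

*Existence and uniqueness.* Let $\zeta$ be a smooth radial cutoff, equal to $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Put $\zeta_R=\zeta(x/R)$. For any radial $u$ of the form (19), let $R\to\infty$ in $(\zeta_R,hu)=(h\zeta_R,u)$. Here $U\zeta_R\to w$. The kinetic term tends to $-(2M)^{-1}\int\Delta u$, while its exchange part vanishes. Thus

$$
(1,hu)=(w,u)-\pi\beta/M. \tag{20}
$$

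Let $\ell=\ln\langle x\rangle$. Since $h\ell$ has finite dual norm, the Riesz theorem gives a sequence $c$ with $\mathcal Q(f,c)=-(f,h\ell)$ for all $f$ of finite $\mathcal Q$. Then $\ell+c$ solves the zero-energy equation for odd $m$. Taking $f=1$ and using (20) gives $(w,\ell+c)=\pi/M$. By (18)–(20), we obtain a solution $u$ with $\beta=1$.

Suppose instead that a solution has $\beta=0$. Fatou's lemma, applied to $\mathcal Q[\zeta_Ru_1]$, gives $\mathcal Q[u_1]\le(u_1,hu_1)=-\alpha(w,u_1)$. Therefore

$$
\mathcal Q[u]=\alpha^2(1,w)+2\alpha(w,u_1)+\mathcal Q[u_1]\le\alpha(w,u)=0,
$$

and the odd components of $u$ vanish. The solution with $\beta=1$ thus has a unique $\alpha$. We define the scattering length by $a_s=e^{-\alpha}$, so that $u\simeq\ln(|x|/a_s)$ at large distance.

*Dependence on $d$.* The function $v=u-\alpha$ solves the inhomogeneous problem above with $\rho=-\alpha d^2\tilde w$. We take for $v$ the representative (18), and claim that $D=\|v\|_*+|\alpha|d^2$ is bounded.

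If it were not, we could divide by $D$ along a sequence $d\to d_*$ with $D\to\infty$. By (19) and the Arzelà–Ascoli theorem, a subsequence has limits $v/D\to v_*$ and $\alpha d^2/D\to c_*$. Here $v_*$ decays like $u_1$, and $\|v_*\|_*+|c_*|=1$.

If $d_*>0$, then $v_*+c_*/d_*^2$ is a solution with $\beta=0$, so $c_*=\|v_*\|_*=0$. If $d_*=0$, Eq. (20) gives $c_*(1,\tilde w)=0$, and so $c_*=0$ by (15). The uniqueness argument then gives $\mathcal Q[v_*]=0$. The odd components of $v_*$ are thus those of a constant, which must be zero because $v_*$ decays. Both cases contradict the normalization.

The bounds on $u_1$ are therefore uniform in $d$. Equation (20) now reads $2\pi W_d\alpha=\pi/M+O(d^2)$, that is,

$$
\ln\frac1{a_s}=\frac1{2MW_d}+O(1). \tag{21}
$$

In particular, $a_s$ is bounded above, and $\ln(1/a_s)\sim1/(2d^2)$ as $d\to0$. Note also that $hu=\alpha d\,e^{-x^2/2}-(1+\mathcal P)(Qv)$ is an exchange-even Schwartz function, and so contributes nothing to (7).

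### B. Motion in the crystal

For a reciprocal lattice vector $K$, let $n_K=K^2/K_1^2=0,1,3,4,7,\dots$. With $\gamma$ Euler's constant, define

$$
Z(z)=\lim_{R\to\infty}\Big[\frac{\sqrt3}{2\pi}\sum_{n_K\le R}\frac1{n_K-z}-\ln R\Big],\qquad
\frac1g=\ln\frac{\sqrt3}{\pi e^{2\gamma}\nu a_s^2}. \tag{22}
$$

Take $z$ in a bounded set, with $\tau=|\operatorname{Im}z|>0$, and consider

$$
\psi(x)=-\frac1z-\beta\frac{\sqrt3}{4\pi}\sum_K\frac{e^{iK\cdot x}}{n_K-z},\qquad
\beta=-\frac2{z\,[Z(z)+1/g]}. \tag{23}
$$

From here on $\beta$ denotes this amplitude. Away from $\Lambda$, we have $(-\Delta/K_1^2-z)\psi=1$. Near the origin the coefficient of $\beta$ is $\ln(e^\gamma K_1|x|/2)-Z/2+o(1)$. Hence $\psi=\beta\ln(|x|/a_s)+o(1)$, which matches $\beta u$.

More precisely, for $|x|\le3a/4$,

$$
\psi=\beta J_0(\sqrt zK_1|x|)\ln(|x|/a)+\psi_{\rm reg}(x/a),
$$

where $\psi_{\rm reg}$ is smooth and even, and $\psi_{\rm reg}(0)=\beta\ln(a/a_s)$. The inequality $|Z+1/g|\ge|\operatorname{Im}Z|$ gives $|\beta|\le C\min_K|n_K-z|/\tau$. This compensates the poles in (23), so $\psi_{\rm reg}$ and its derivatives are $O(1/\tau)$. Since $a_s\le C$, both $\beta\ln a$ and $\beta\alpha$ are also $O(1/\tau)$. We omit this common factor $1/\tau$ until Eq. (27).

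Choose a smooth function $\chi$ of $x/a$, supported in $|x|\le3a/4$, such that $\sum_{s\in\Lambda}\chi(x-s)=1$. This is possible because the covering radius of $\Lambda$ is $a/\sqrt3$. Necessarily $\chi=1$ for $|x|\le a/4$. Our dressing function is

$$
f=\chi\Big\{\beta u+(1-\zeta)\big[\psi-\beta\ln(|x|/a_s)\big]\Big\}. \tag{24}
$$

It is smooth and has compact support. To apply $h$, write $f=\beta u+f_1+f_2$, with

$$
f_1=(1-\zeta)\big[\chi\psi-\beta\ln(|x|/a_s)\big],\qquad
f_2=-\beta(1-\chi)\big[u-\ln(|x|/a_s)\big].
$$

The local form of $\psi$ and Eq. (19) give

$$
\partial^jf_1\in S\big(\langle x\rangle^{2-j}(a+|x|)^{-2}\big)\quad(j\ge1),\qquad
\partial^jf_2\in S\big((a+|x|)^{-j-\kappa}\big)\quad(j\le2).
$$

The first bound also holds for $j=0$ with an extra factor $\ln(2+|x|/a)$. Since $f_2$ vanishes for $|x|<a/4$, it too obeys the first bound for $j=0,1$.

Each of the following terms now belongs to $S(m_1)$.

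- $\varepsilon(p)f_2$, because $\varepsilon(p)/p^2\in S(1)$.
- $[\varepsilon(p)-p^2/2M]f_1$, which is an $S(1)$ operator acting on $\Delta^2f_1$.
- $U(f_1+f_2)$, which is $w(f_1+f_2)$ plus a first-order remainder in (6), controlled by $\nabla V_0$ and $\nabla(f_1+f_2)$.
- The terms of $\Delta f_1$ in which $\zeta$ is differentiated. These are $O(a^{-2})$ and supported in $|x|\le2$.
- $E_*\zeta$ and $E_*[f-(1-\zeta)\chi\psi]$, by (19).

The remaining part of $-\Delta f_1/2M$ is $(1-\zeta)E_*(z\chi\psi+\tilde\chi)$, where

$$
\tilde\chi=\chi-K_1^{-2}(2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi).
$$

We have therefore shown that

$$
(h-E_*z)f-\beta hu-E_*\tilde\chi\in S(m_1). \tag{25}
$$

Because $\psi$ is periodic, $\sum_{s\in\Lambda}\tilde\chi(x-s)=1$. Moreover $\nabla\tilde\chi\in S(\vartheta/a)$. On a crystalline configuration, it follows that $|\sum_i\tilde\chi(x_i)-1|\le C\eta$. Equations (5) and (11) then give

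$$
\Big\|\mathcal A\Big[\sum_i\tilde\chi(\xi_i)-1\Big]b\Big\|\le Ca^{-\kappa}. \tag{26}
$$

It remains to bound $T$, which contains the effect of lattice motion. We have $f\in S(\vartheta)$ and $\nabla f\in S(\vartheta/\langle x\rangle)$. By fact 1,

$$
w\star_{1/2}f\in S(\langle y\rangle^{-3}\vartheta),\qquad
\partial_y^j\Gamma\in S(\langle y\rangle^{-2-j}\langle x\rangle^{-1}\vartheta).
$$

For $|y|\ge2|x|$, we apply the mean value theorem to $\Gamma(y-x,x)-\Gamma(y,x)$. For $|y|<2|x|$, we bound the two terms separately, using $\langle y\rangle,\langle y-x\rangle\le3\langle x\rangle$. In both regions $T\in S(m_2)$. By (14), its contribution is $O(a^{-3})$, which is smaller than $E_*$ by a factor of order $1/a$.

Inserting these estimates into (7), and restoring $\tau$, we find

$$
\|(\mathcal H-z)\Phi_f-X^\dagger\Psi\|\le Ca^{-\kappa}/\tau. \tag{27}
$$

Since $\|(\mathcal H-z)^{-1}\|\le1/\tau$, the response $\mathcal G(z)$ differs from $\langle X^\dagger\Psi|\Phi_f\rangle$ by at most $Ca^{-\kappa}/\tau^2$. The hole is uniformly distributed in $b$, so by (10) this overlap is $(N/A)\int f+O(1/a\tau)$. By (19) and (24), it equals the cell average of $\psi$ up to $O(a^{-\kappa}/\tau)$.

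Reading off that average from (23), we obtain our main result. Under assumption (5), for small $\nu$ and uniformly for $0<d\le d_0$ and bounded nonreal $z$,

$$
\boxed{\;\mathcal G(z)=-\frac1z-\frac{\sqrt3}{2\pi z^2\,[Z(z)+1/g]}+O\!\left(\frac{\nu^{\kappa/2}}{|\operatorname{Im}z|^2}\right).\;} \tag{28}
$$

### C. Energies and luminescence strengths

Between consecutive values of $n_K$, the function $Z$ increases from $-\infty$ to $+\infty$. Each such interval therefore contains one pole $z_j$ of the explicit part of (28). The apparent pole at $z=0$ cancels. The line energies and strengths are

$$
Z(z_j)=-\frac1g,\qquad E_j=-B_d+E_*z_j,\qquad
L_j=\Big[\sum_K\frac{z_j^2}{(n_K-z_j)^2}\Big]^{-1}. \tag{29}
$$

There is also a root near $-e^{1/g}$. It lies outside the range of (28) and does not represent a physical line.

Equation (28) controls the individual lines of the many-body spectrum. With $\delta=\nu^{\kappa/2}$, its imaginary part at $z_j+i\tau$ gives

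$$
\int\frac{\tau^2\,d\mu(t)}{(t-z_j)^2+\tau^2}=L_j+O(\tau^2+\delta/\tau).
$$

Let $I_j$ be the interval $|t-z_j|\le s$. The integral lies between $\mu(I_j)/(1+s^2/\tau^2)$ and $\mu(I_j)+\tau^2/s^2$. Set $s=\delta^{2/5}$, and take $\tau=\delta^{1/5}$ and $\tau=\delta^{3/5}$ in these two bounds respectively. For each fixed $j$,

$$
\mu\big(|t-z_j|\le\nu^{\kappa/5}\big)=L_j+O(\nu^{\kappa/5}). \tag{30}
$$

The coupling follows from (21) and (22):

$$
\frac1g=\frac1{MW_d}+\ln\frac1\nu+O(1),\qquad MW_d=d^2+O(d^3). \tag{31}
$$

At fixed $d$ it decreases only logarithmically, whereas the error in (30) is a power of $\nu$. Equation (29) is therefore correct to all orders in $g$. Its first terms are

$$
E_0=-B_d+\frac{\nu g}M+O(\nu g^2),\qquad
E_1-E_0=E_*+\frac{5\nu g}M+O(\nu g^2),\qquad
L_1=\frac{9g^2}{2\pi^2}+O(g^3). \tag{32}
$$

The splitting and strength found in Ref. [5] are recovered by replacing $g$ with $Md$. The actual coupling (31) gives two different regimes:

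$$
L_1\simeq\frac{9d^4}{2\pi^2}\quad\big(d^2\ln\tfrac1\nu\ll1\big),\qquad
L_1\simeq\frac9{2\pi^2\ln^2\nu}\quad\big(d^2\ln\tfrac1\nu\gg1\big). \tag{33}
$$

The bound (30) resolves the first regime when $\nu^{\kappa/5}\ll d^4$.

## IV. Exciton States at Strong Coupling: Crossover to the Interstitial Exciton

At any fixed $d$, even one much larger than $l$, the coupling $g$ vanishes as $\nu\to0$. To remain strongly coupled, $d$ must grow with $a$. Following the estimate of Ref. [5], we take

$$
a\to\infty,\qquad Md^2/a\to\lambda\in(0,\infty).
$$

Since $M\sim d^3$, this means $d^5/a\to\lambda$. The scale $E_*$ is then of order $d^2/a^3$.

On the periodic cell of the unit lattice $\Lambda/a$, define

$$
\mathcal H_\lambda=\frac3{16\pi^2}\Big[-\Delta+\lambda\sum_{s\in\Lambda/a}\frac1{|x-s|^3}\Big]. \tag{34}
$$

A two-dimensional Schrödinger operator whose potential is at least $1/r^2$ near an isolated singularity is essentially self-adjoint on smooth functions that vanish near that point [16]. Given nonreal $z$ and $\delta>0$, we can therefore choose such a periodic function $\psi$ with $\|(\mathcal H_\lambda-z)\psi-1\|\le\delta$. Here the norm is the root-mean-square over the cell.

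We use $f(x)=\chi(x)\psi(x/a)$ in (7). Constants may now depend on $\psi$ and $z$. Since $f$ vanishes within a distance of order $a$ from the origin, $\nabla f\in S(a^{-3}\langle x\rangle^2\vartheta)$. The derivatives of $V_d$ are bounded uniformly in $d$, so

$$
hf+\Delta f/2M-wf\in S(a^{-3}\vartheta).
$$

The $\Gamma$ terms of (9) do not involve $d$ and contribute $O(a^{-3})$, as before. By (3), $\partial^jw\in S(d^2\langle y\rangle^{-3-j})$. Both $w\star_{1/2}f-w(y)f(x)$ and the gradient of $w(y)f(x)$ therefore belong to

$$
S\big(d^2\vartheta(x)[\langle y\rangle^{-4}+a^{-1}\langle y\rangle^{-3}]\big).
$$

The argument for (14) shows that this weight contributes $O(d^2/a^4)$. The gradients of the one-body terms contribute the same order. All these errors are $o(E_*)$, and (10) and (11) give

$$
\|(\mathcal H-z)\Phi_f-X^\dagger\Psi\|\le C\Big[\!\!\Big[\sum_i\Big(-\frac{\Delta f}{K_1^2}-zf\Big)(x_i)+\frac1{E_*}\sum_{i,j}f(x_i)w(x_j)-1\Big]\!\!\Big]+o(1), \tag{35}
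$$

where $C$ is independent of $\psi$.

For $|x|$ of order $a$ or larger, $w(x)=[1+o(1)]\,d^2/(2|x|^3)$. Applying (5) to overlapping discs shows that the rescaled configuration within any fixed radius $R$ tends to a translate of the unit lattice. The translation is uniformly distributed because $r_h$ is. Electrons beyond this radius contribute $O(1/R)$ to (35). The moment bounds of Sec. II C allow passage to the limit in mean square.

The bracket in (35) thus tends to $\|(\mathcal H_\lambda-z)\psi-1\|\le\delta$. By (10), $\langle X^\dagger\Psi|\Phi_f\rangle$ tends to the cell average of $\psi$. Since $\delta$ was arbitrary,

$$
\mathcal G(z)\longrightarrow\langle1|(\mathcal H_\lambda-z)^{-1}|1\rangle \tag{36}
$$

for every nonreal $z$.

The many-body spectrum therefore converges weakly to a set of sharp lines. Their positions are the eigenvalues of (34). Their strengths are the squared cell averages of its normalized eigenfunctions.

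This holds for every $\lambda$, so it covers the whole crossover without a harmonic approximation. Exchange, lattice motion and the momentum-dependent dipole term of Ref. [5] all drop out in this limit. The interstitial ladder of that work corresponds to expanding the potential in (34) about its minima at large $\lambda$.

## V. Relation to Experiment

The results apply most directly to absorption. Photoluminescence also depends on the populations of the initial states, including dark charged excitons [11], and we have not calculated these.

In the regime of Sec. III, the blue shift of the main line and the first splitting determine $g$ and $E_*$. Equation (29) then fixes every other line and every strength. To leading order,

$$
\frac{L_1}{L_0}\simeq6\left(\frac{E_0+B_d}{E_1-E_0}\right)^2,
$$

where the shift is referred to the electrostatic convention of Sec. II A. The effect of exchange could be isolated by tuning $d$. At small $d$ the satellite should grow as $d^4$, not $d^2$, provided that the photo-excited electron has the spin of the crystal.

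For the sample of Ref. [1], the values adopted in Ref. [5] were $l=72$ Å and, as a low estimate, $d=50$ Å. Equation (15) then gives $W_d/d\approx0.3$. Exchange thus reduces the lowest-order satellite strength about tenfold. This supports the conclusion of Ref. [5] that a weakly coupled exciton cannot explain a doublet with comparable strengths. The comparison is only indicative: that experiment has $\nu\approx0.1$, we have not evaluated the constants in our error bounds, and Landau level mixing and finite layer thickness lie outside the model.

## VI. Summary

We have derived the exciton spectrum of a locally crystalline, spin-polarized electron system from the full lowest-Landau-level Coulomb Hamiltonian.

For bounded $d/l$, the response is given by Eq. (28), with a power-law error in $\nu$. It depends on a three-body scattering length, which we have shown to exist for every $d>0$ and whose logarithm is given by Eq. (21) up to a bounded term. Exchange removes the coupling linear in $d$, and repeated scattering makes the remaining coupling depend logarithmically on density.

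When $d^5/l^4$ is comparable to the lattice constant, the spectrum converges to that of the dipolar lattice (34). In this regime the static model without exchange becomes exact.
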